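\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\comp}{\mathbin{\#}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Simple omega-categories and paths in chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner has shown that the category of simple omega-categories is
equivalent to a category of chain complexes and chain maps. His proof
rests on the general theory of complexes with loop-free bases. We give
a short direct proof: cells factorise uniquely along paths of
vertices, and the required universal property follows by one
induction. The same factorisation yields his theorem on wreath
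products.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The simple $\omega$-categories of Makkai and Zawadowski~\cite{MZ} are
the strict $\omega$-categories freely generated by Street's globular
cardinals~\cite{Str}. They form the category~$\Theta$ on which
Joyal~\cite{J} based a definition of weak $\omega$-category. Steiner
(\cite{SteSim}, Theorem~3.4) has proved that a functor~$\nu$ from
chain complexes to $\omega$-categories gives an equivalence between
the chain complexes of globular cardinals and the category~$\Theta$.
He deduces this from the two main theorems on loop-free bases in
\cite{SteOm} (Theorems 5.11 and~6.1), which require an analysis of the
decompositions of a cell into atoms. Recent work, for example that of
Gepner and Heine~\cite{GH}, also treats the objects of~$\Theta$ as
examples within this general theory. A second route to an equivalence
is to identify both categories with iterated wreath products of the
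simplex category, using Berger's theorem (\cite{Be}, Theorem~3.7) on
one side and Section~5 of~\cite{SteSim} on the other. This route
requires the classification of globular cardinals by trees and a
determination of the morphisms on each side.

The object of this paper is to prove Steiner's theorem from the
definitions. We use no theory of bases, no trees or wreath products,
and no prior description of free $\omega$-categories. The point is to
forget everything about a globular cardinal except that it is finite
and that sources precede targets; as explained in Section~\ref{S2},
this condition passes automatically to the globular set of elements
from one vertex to another. The only combinatorial fact then needed is
that, in a sum of boundaries, the least source cannot be cancelled. It
gives a unique factorisation for cells, so that different
decompositions of a cell never have to be compared. The proof is in
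Section~\ref{S3}. In Section~\ref{S4}, which is not needed for that
proof, we obtain Steiner's theorem on wreath products (\cite{SteSim},
Theorem~5.6) from the same factorisation.

The theorems are Steiner's, and the method has the following
antecedents. Building a free $\omega$-category from paths and from the
free $\omega$-categories between pairs of vertices is a standard idea;
see Leinster (\cite{L}, Appendix~F), and, for~$\Theta$,
Berger~\cite{Be} and Oury~\cite{O}. Proposition~\ref{3.1} is a special
case of the adjunction in \cite{SteOm}, Theorem~2.11. The closest
earlier argument is in Section~5 of~\cite{SteSim}: our
complex $V(P,K)$ extends the construction given there, and
Proposition~\ref{3.3} adapts its comparison of augmentations from
morphisms to single cells, adding the usual extraction of a path from
an integral flow.

\section{Simple omega-categories and ordered globular sets} \label{S2}

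In this section we fix our conventions, which are those
of~\cite{SteSim}, and we introduce the class of globular sets over
which the induction will run.

An \emph{$\omega$-category} is a set~$C$ carrying a category structure
for each $n\geq 0$, with source and target operations $d_n^-,d_n^+$
and with a composite $x\comp_n y$ defined when $d_n^+x=d_n^-y$. Each
element must be an identity for some~$\comp_n$. For $m<n$ we require
$d_m^\beta d_n^\alpha=d_n^\alpha d_m^\beta=d_m^\beta$, and we require
\begin{equation} \label{laws}
\begin{aligned}
 d_n^\alpha(x\comp_m y)&=d_n^\alpha x\comp_m d_n^\alpha y,\\
 (x\comp_n x')\comp_m(y\comp_n y')&=(x\comp_m y)\comp_n(x'\comp_m y')
\end{aligned}
\end{equation}
whenever the left sides are defined. Morphisms preserve all the
operations. If $p$~and~$q$ are identities for~$\comp_0$, then
\[
 C(p,q)=\{\,x\in C: d_0^-x=p,\ d_0^+x=q\,\}
\]
is an $\omega$-category whose $n$th structure is the $(n+1)$th
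structure of~$C$.

A \emph{globular set} is a set~$X$ graded by nonnegative
dimensions~$|a|$, with operations $\partial^-,\partial^+$ on the
positive-dimensional elements which lower dimension by~$1$ and satisfy
$\partial^\alpha\partial^-=\partial^\alpha\partial^+$. We call the
zero-dimensional elements \emph{vertices}. We put
$d_n^\alpha a=(\partial^\alpha)^{|a|-n}a$ for $n<|a|$ and
$d_n^\alpha a=a$ for $n\geq|a|$. A function~$f$ from~$X$ to an
$\omega$-category is a \emph{globular map} if it commutes with all
the~$d_n^\alpha$; it is equivalent to ask that
$d_{|a|}^\alpha fa=fa$ for all~$a$ and
$d_{|a|-1}^\alpha fa=f\partial^\alpha a$ for $|a|>0$. An
$\omega$-category equipped with a globular map from~$X$ is
\emph{free on~$X$} if every globular map from~$X$ factors through it
by a unique morphism.

A non-empty finite globular set is \emph{simple}, or a \emph{globular
cardinal}, if the relations $\partial^-a<a<\partial^+a$ generate a
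total ordering. The $\omega$-categories free on such sets are the
\emph{simple $\omega$-categories}, and $\Theta$~is the full
subcategory of $\omega$-categories that they form. Simple globular
sets are evidently ordered in the following sense.

\begin{definition} \label{2.1}
An \emph{ordered globular set} is a finite, possibly empty, globular
set with a total ordering such that $\partial^-a<\partial^+a$ whenever
$|a|>0$.
\end{definition}

Given vertices $u<v$ in an ordered globular set~$X$, let
\[
 X(u,v)=\{\,a\in X: d_0^-a=u,\ d_0^+a=v\,\},
\]
with all dimensions lowered by~$1$.

\begin{proposition} \label{2.2}
Each $X(u,v)$ is an ordered globular set with fewer elements than~$X$,
and each positive-dimensional element of~$X$ lies in exactly one
$X(u,v)$. A globular map $f\colon X\to C$ restricts to globular maps
$X(u,v)\to C(fu,fv)$.
\end{proposition}

\begin{proof}
We have $d_0^\alpha\partial^\beta a=d_0^\alpha a$ for $|a|\geq 2$, so
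$X(u,v)$ is a globular set. It inherits the ordering and omits~$u$. If
$|a|>0$, then $d_0^-a<d_0^+a$, because these are the source and target
of the one-dimensional element $d_1^-a$. The last assertion holds
because $f$~commutes with the~$d_n^\alpha$.
\end{proof}

\section{The chain complexes of globular sets} \label{S3}

We now recall the functor~$\nu$ of~\cite{SteOm}, and we show that it
takes the chain complex of an ordered globular set to the free
$\omega$-category on that set.

An \emph{augmented directed complex}~$K$ consists of a nonnegatively
graded chain complex of abelian groups, an augmentation
$\epsilon\colon K_0\to\Z$, and submonoids $K_n^*\subset K_n$.
Morphisms are chain maps respecting the augmentations and the
submonoids. By a \emph{table} in~$K$ we mean a double sequence
\[
 x=(x_0^-,x_0^+\mid x_1^-,x_1^+\mid\ldots\,),\qquad x_n^\alpha\in K_n^*,
\]
with finitely many non-zero entries, such that
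$\partial x_{n+1}^-=\partial x_{n+1}^+=x_n^+-x_n^-$ for all~$n$. We
write $\epsilon x$ for the common value of $\epsilon x_0^-$ and
$\epsilon x_0^+$. The $\omega$-category $\nu K$ is the set of tables
with $\epsilon x=1$, under the operations
\begin{align*}
 d_n^\alpha x&=(x_0^-,x_0^+\mid\ldots\mid x_{n-1}^-,x_{n-1}^+\mid
 x_n^\alpha,x_n^\alpha\mid 0,0\mid\ldots\,),\\
 x\comp_n x'&=x-d_n^+x+x'.
\end{align*}
Morphisms of complexes act on tables entry by entry.

A globular set~$X$ gives an augmented directed complex $\Z X$ with
basis~$X$. Vertices have augmentation~$1$, the other elements have
boundary $\partial a=\partial^+a-\partial^-a$, and the submonoids
consist of the sums of basis elements. The complexes $\Z X$ with $X$
simple are the \emph{simple augmented directed complexes}. For
$a\in X$, the \emph{atom} $\langle a\rangle$ has entries
$\langle a\rangle_n^\alpha=d_n^\alpha a$ for $n\leq|a|$ and zero
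entries thereafter. The identities
$\partial^\alpha\partial^-=\partial^\alpha\partial^+$ show that
$a\mapsto\langle a\rangle$ is a globular map $X\to\nu\Z X$.

\begin{proposition} \label{3.1}
Let $X$ be a globular set, let $L$ be an augmented directed complex,
and let $f\colon X\to\nu L$ be a globular map. Then there is a unique
morphism $F\colon\Z X\to L$ such that $(\nu F)\langle a\rangle=fa$ for
all $a\in X$.
\end{proposition}

\begin{proof}
Let $|a|=n$. Since $fa=d_n^-fa$, the entries of $fa$ vanish above
degree~$n$ and agree in degree~$n$. We are forced to take $Fa$ to be
this common entry and to extend linearly. For $m\leq n$, comparing
the entries of degree~$m$ in $d_m^\alpha fa=fd_m^\alpha a$ gives
$(fa)_m^\alpha=Fd_m^\alpha a$, so $F$ takes $\langle a\rangle$
to~$fa$. Since $fa\in\nu L$, we get $Fa\in L_n^*$, with
$\epsilon Fa=1$ if $n=0$ and
$\partial Fa=F\partial^+a-F\partial^-a$ if $n>0$. Thus $F$~is a
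morphism.
\end{proof}

Next we separate the vertices of $\Z X$ from the rest. Let $P$ be a
finite totally ordered set, and let $K=(K^{uv})$ be a family of
augmented directed complexes indexed by the pairs $u<v$ in~$P$. Define
an augmented directed complex $V(P,K)$ by
\[
 V(P,K)_0=\Z P,\qquad V(P,K)_{n+1}=\bigoplus_{u<v}K_n^{uv}.
\]
The members of~$P$ have augmentation~$1$, a chain $c\in K_0^{uv}$ has
boundary $(\epsilon c)(v-u)$, and the higher boundaries are those of
the~$K^{uv}$. The submonoids are generated by~$P$ and by the
submonoids of the~$K^{uv}$. If $X$~is an ordered globular set with
vertex set~$P$, then Proposition~\ref{2.2} gives
\begin{equation} \label{split}
 \Z X=V(P,K)\quad\text{with}\quad K^{uv}=\Z X(u,v).
\end{equation}

\begin{definition} \label{3.2}
An augmented directed complex~$L$ is \emph{definite} if
$\epsilon c>0$ for all non-zero $c\in L_0^*$ and $\partial c\neq 0$
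for all non-zero $c\in L_n^*$ with $n>0$.
\end{definition}

The complex of an ordered globular set is definite, because of the
following observation on formal sums in a totally ordered set.
\begin{itemize}
\item[$(*)$] In a non-empty sum $(v_1-u_1)+\ldots+(v_k-u_k)$ with
$u_i<v_i$ for all~$i$, the least~$u_i$ has negative coefficient.
\end{itemize}
Indeed, the least~$u_i$ is smaller than every~$v_j$. The same
observation gives the factorisation.

\begin{proposition} \label{3.3}
If the $K^{uv}$ are definite, then the elements of $\nu V(P,K)$ are
precisely the double sequences
\begin{equation} \label{form}
 x=(p_0,p_k\mid y_1+\ldots+y_k),
\end{equation}
where $k\geq 0$, where $p_0<\ldots<p_k$ in~$P$, and where
$y_i\in\nu K^{p_{i-1}p_i}$. The \emph{path} $p_0,\ldots,p_k$ and the
\emph{factors} $y_1,\ldots,y_k$ are determined by~$x$.
\end{proposition}

\begin{proof}
A sum of members of~$P$ with augmentation~$1$ is a single member. An
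element of $\nu V(P,K)$ therefore amounts to members $p,q$ of~$P$,
followed by a table~$y^{uv}$ in each summand~$K^{uv}$, subject only to
\[
 \sum_{u<v}(\epsilon y^{uv})(v-u)=q-p.
\]
The sequences~\eqref{form} satisfy this equation. Conversely, take any
solution. By definiteness $\epsilon y^{uv}\geq 0$, and if
$\epsilon y^{uv}=0$ then $y^{uv}=0$, since a non-zero entry of least
degree would have zero augmentation or zero boundary. List each pair
$(u,v)$ exactly $\epsilon y^{uv}$ times, so that the equation becomes
\[
 (v_1-u_1)+\ldots+(v_k-u_k)=q-p,\qquad u_1\leq\ldots\leq u_k.
\]
If $k=0$ then $p=q$. Otherwise $(*)$ gives $u_1=p$, and the terms
after the first add up to $q-v_1$. Repeating the argument, we find
that
\[
 p=u_1<v_1=u_2<v_2=\ldots=u_k<v_k=q.
\]
In particular no pair is listed twice. The listed tables thus have
augmentation~$1$ and the others vanish, which gives~\eqref{form}. For
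uniqueness, note that the factors are the non-zero~$y^{uv}$.
\end{proof}

The operations in $\nu V(P,K)$ can be read off from~\eqref{form} as
follows.
\begin{itemize}
\item[(i)] We have $d_0^-x=(p_0,p_0\mid 0)$ and
$d_0^+x=(p_k,p_k\mid 0)$, and $\comp_0$~concatenates paths and lists
of factors.
\item[(ii)] The element $d_{n+1}^\alpha x$ has the same path as~$x$,
and its factors are the $d_n^\alpha y_i$.
\item[(iii)] If $x\comp_{n+1}x'$ is defined, then (ii) and uniqueness
show that $x$~and~$x'$ have the same path and that their factors
satisfy $d_n^+y_i=d_n^-y_i'$. The composite has this path too, and
its factors are $y_i-d_n^+y_i+y_i'=y_i\comp_n y_i'$.
\end{itemize}

\begin{proposition} \label{3.4}
If $X$~is an ordered globular set, then the map
$a\mapsto\langle a\rangle$ makes $\nu\Z X$ free on~$X$.
\end{proposition}

\begin{proof}
We use induction on the number of elements of~$X$. Let
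$f\colon X\to C$ be a globular map. For vertices $u<v$,
Proposition~\ref{2.2} and the inductive hypothesis give a unique
morphism
\[
 \nu\Z X(u,v)\to C(fu,fv),\qquad y\mapsto\bar y,
\]
taking the atom of each $a\in X(u,v)$ to~$fa$. By \eqref{split} and
Proposition~\ref{3.3}, we may define $g\colon\nu\Z X\to C$ by
\[
 g(p_0,p_k\mid y_1+\ldots+y_k)=\bar y_1\comp_0\ldots\comp_0\bar y_k,
\]
where the right side means $fp_0$ if $k=0$.

By~(i), $g$~preserves $d_0^\alpha$ and~$\comp_0$. By (ii)
and~(iii), it also preserves $d_{n+1}^\alpha$ and~$\comp_{n+1}$: for
$k>0$ the laws~\eqref{laws} say that these operations act factor by
factor on $\comp_0$-composites in~$C$, and for $k=0$ the element
$fp_0$ is an identity for every composition. Hence $g$~is a morphism.
The atom of a vertex~$p$ is $(p,p\mid 0)$, and the atom in $\nu\Z X$
of an element $a\in X(u,v)$ is $(u,v\mid y)$, where $y$~is its atom in
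$\nu\Z X(u,v)$. Hence $g\langle a\rangle=fa$ for all $a\in X$.

Let $h$ be any morphism with $h\langle a\rangle=fa$ for all~$a$. Then
$y\mapsto h(u,v\mid y)$ is a morphism $\nu\Z X(u,v)\to C(fu,fv)$
agreeing with $y\mapsto\bar y$ on atoms, so $h(u,v\mid y)=\bar y$.
By~(i), every element of $\nu\Z X$ is the atom of a vertex or a
$\comp_0$-composite of elements $(u,v\mid y)$. Therefore $h=g$.
\end{proof}

We can now prove Steiner's theorem.

\begin{theorem} \label{3.5}
The functor~$\nu$ is fully faithful on simple augmented directed
complexes, and it gives an equivalence between the category of these
complexes and the category~$\Theta$ of simple $\omega$-categories.
\end{theorem}

\begin{proof}
Let $X$ be a simple globular set and let $L$ be any augmented directed
complex. Consider the functions
\[
 \hom(\Z X,L)\xrightarrow{\ \nu\ }\hom(\nu\Z X,\nu L)
 \longrightarrow\{\text{globular maps $X\to\nu L$}\},
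\]
the second being evaluation on atoms. The composite is bijective by
Proposition~\ref{3.1} and the second function is bijective by
Proposition~\ref{3.4}, so the first is bijective as well.
Proposition~\ref{3.4} also shows that the simple $\omega$-categories
are, up to isomorphism, exactly the $\nu\Z X$ with $X$ simple.
\end{proof}

\begin{remark} \label{3.6}
The ordering has entered only through~$(*)$ and the decomposition
\eqref{split}, but it cannot just be dropped. If $X$~consists of one
vertex and two loops, then the free $\omega$-category on~$X$ is a free
monoid on two generators, whereas $\nu\Z X$ is a free commutative
monoid.
\end{remark}

\section{Wreath products of complexes} \label{S4}

In this section we deduce the wreath product theorem of~\cite{SteSim}
from Proposition~\ref{3.3}. We first recall the terms in its
statement.

Suppose that an augmented directed complex has a basis, that is, a
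graded basis for its chain groups which generates its submonoids. For
a chain~$c$ of positive degree, let $\partial^+c$ and $\partial^-c$ be
the positive and negative parts of $\partial c$. For a basis
element~$b$, put
$\langle b\rangle_q^\alpha=(\partial^\alpha)^{|b|-q}b$ if $q\leq|b|$
and $\langle b\rangle_q^\alpha=0$ otherwise. This defines a table,
since $\partial\partial=0$ implies
$\partial^\alpha\partial^-=\partial^\alpha\partial^+$. The basis is
\emph{unital} if $\epsilon\langle b\rangle=1$ for all~$b$. It is
\emph{loop-free} if, for each~$q$, the basis elements of degree at
least~$q$ have a partial ordering~$<_q$ in which every~$b$ with
$|b|>q$ follows the terms of $\langle b\rangle_q^-$ and precedes the
terms of $\langle b\rangle_q^+$. We write~$\Phi$ for the full
subcategory of non-zero complexes with loop-free unital bases.

An object $(m,K)$ of the wreath product $\Delta\wr\Phi$ is a list
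$K^1,\ldots,K^m$ of objects of~$\Phi$, with $m\geq 0$. A morphism
$(\phi,f)\colon(m,K)\to(n,L)$ consists of a nondecreasing function
$\phi\colon\{0,\ldots,m\}\to\{0,\ldots,n\}$ and of morphisms
$f_i^j\colon K^i\to L^j$ for $\phi(i-1)<j\leq\phi(i)$; one composes
morphisms by composing the functions and the components. Let $V(m,K)$
be the complex of Section~\ref{S3} with vertices $p^0<\ldots<p^m$,
with $K^i$ attached to the pair $(p^{i-1},p^i)$, and with the zero
complex attached to all other pairs. Write $sc$ for the copy in
$V(m,K)$ of a chain $c\in K^i$. Steiner's functor~$V$ takes $(\phi,f)$
to the morphism
\[
 p^i\mapsto p^{\phi(i)},\qquad
 sc\mapsto\sum_{\phi(i-1)<j\leq\phi(i)}sf_i^jc\quad(c\in K^i).
\]

We need two facts about~$\Phi$. The arguments are Steiner's
(\cite{SteSim}, proofs of Propositions 5.3 and~5.5), and we include
them for completeness.

\begin{proposition} \label{4.1}
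The objects of~$\Phi$ are definite, and $V$ takes $\Delta\wr\Phi$
into~$\Phi$.
\end{proposition}

\begin{proof}
Basis elements of degree zero have augmentation~$1$ by unitality. Let
$c$ be a non-empty sum of basis elements of degree $q+1$, and let $b$
be minimal for~$<_q$ among its terms. Unitality provides a term~$a$ of
$\partial^-b$. It cannot occur in $\partial^+b'$ for a term~$b'$
of~$c$, as this would give $b'<_q a<_q b$. Hence $\partial c\neq 0$.

The complex $V(m,K)$ has a non-empty basis made up of the~$p^i$ and
the~$sb$, with $b$ a basis element of some~$K^i$, and we have
$\langle sb\rangle=(p^{i-1},p^i\mid\langle b\rangle)$. This basis is
therefore unital. It is also loop-free: for~$<_{q+1}$ take the
disjoint union of the orderings~$<_q$ of the~$K^i$, and for~$<_0$ take
the ordering generated by $p^{i-1}<_0 sb<_0 p^i$ for $b\in K^i$.
\end{proof}

\begin{theorem} \label{4.2}
The functor $V\colon\Delta\wr\Phi\to\Phi$ is full and faithful.
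\end{theorem}

\begin{proof}
Any morphism $F\colon V(m,K)\to V(n,L)$ can be written uniquely as
\[
 Fp^i=p^{\phi(i)},\qquad Fsc=\sum_{j=1}^n sf_i^jc\quad(c\in K^i),
\]
where $\phi$~is a function and the $f_i^j\colon K^i\to L^j$ are chain
maps respecting the submonoids. For a basis element~$b$ of~$K^i$,
apply Proposition~\ref{3.3} to
\[
 (\nu F)\langle sb\rangle=\bigl(p^{\phi(i-1)},p^{\phi(i)}\bigm|
 f_i^1\langle b\rangle+\ldots+f_i^n\langle b\rangle\bigr).
\]
Its path runs through consecutive vertices, because $\nu$~takes the
zero complex to the empty $\omega$-category. Hence
$\phi(i-1)\leq\phi(i)$, and the table $f_i^j\langle b\rangle$ has
augmentation~$1$ for $\phi(i-1)<j\leq\phi(i)$ and vanishes for all
other~$j$. Each~$K^i$ has at least one basis element, so $\phi$~is
nondecreasing. Letting $b$ range over the basis, we see that
$f_i^j$~preserves augmentation for $\phi(i-1)<j\leq\phi(i)$ and is
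zero for all other~$j$. Thus $F$~is the image of exactly one morphism
of $\Delta\wr\Phi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be}
Clemens Berger, \emph{Iterated wreath product of the simplex category
and iterated loop spaces}, Adv. Math. \textbf{213} (2007), 230--270.

\bibitem{GH}
David Gepner and Hadrian Heine, \emph{An oriented Street--Roberts
conjecture}, arXiv:2606.29373, 2026.

\bibitem{J}
Andr\'e Joyal, \emph{Disks, duality and $\Theta$-categories},
unpublished, 1997.

\bibitem{L}
Tom Leinster, \emph{Higher operads, higher categories}, London Math.
Soc. Lecture Note Ser., vol.~298, Cambridge University Press, 2004.

\bibitem{MZ}
Mihaly Makkai and Marek Zawadowski, \emph{Duality for simple
$\omega$-categories and disks}, Theory Appl. Categ. \textbf{8} (2001),
114--243.

\bibitem{O}
David Oury, \emph{On the duality between trees and disks},
arXiv:1002.2747, 2010.

\bibitem{SteOm}
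Richard Steiner, \emph{Omega-categories and chain complexes}, Homology
Homotopy Appl. \textbf{6} (2004), no.~1, 175--200.

\bibitem{SteSim}
Richard Steiner, \emph{Simple omega-categories and chain complexes},
arXiv:math/0608680, 2006.

\bibitem{Str}
Ross Street, \emph{The petit topos of globular sets}, J. Pure Appl.
Algebra \textbf{154} (2000), 299--315.

\end{thebibliography}

\end{document}
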